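\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm,esint}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{{\mathscr{A}}}
\newcommand{\cD}{{\mathscr{D}}}
\newcommand{\cF}{{\mathscr{F}}}
\newcommand{\cG}{{\mathscr{G}}}
\newcommand{\cH}{{\mathscr{H}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\om}{\{X_{\omega}\}_{\omega\in\Omega}}
\newcommand{\BMO}{\mathrm{BMO}_{\cG}(\X)}
\newcommand{\BMOp}{\mathrm{BMO}^p_{\cG}(\X)}

\begin{document}

\title[Short Proofs for BMO on Measure Spaces]
{Short Proofs of Completeness and the John-Nirenberg Inequality for BMO on Measure Spaces}
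\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of the two main theorems of Dafni, Gibara, and Lavigne on the space $\BMO$ associated with a measure space $\X$ and a collection $\cG$ of sets of positive and finite measure. Their criterion for $\BMO$ to be a Banach space modulo constants is obtained from one indicator function and one absolutely convergent series, without assuming that the measure is complete. Their John-Nirenberg inequality for Denjoy families is obtained from an elementary covering lemma, with neither a recursive nor a nested decomposition. The resulting decay rate is $1/(eb)$, where $b$ is the doubling constant, and this is optimal up to a factor of order $\log b$.
\end{abstract}

\maketitle

\section{Introduction}

John and Nirenberg \cite{jn} discovered that a function whose mean oscillation over cubes is bounded must be exponentially integrable on every cube. The definition of the corresponding space, BMO, requires only a measure and a supply of sets on which to average. The proof of their inequality, on the other hand, depends on subdividing cubes, and every change of setting calls for a substitute. Such substitutes are known for rectangles \cite{kor}, for balls in doubling spaces \cite{abky,buckley}, and for abstract ball-bases \cite{karagulyan}.

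Following earlier work on Euclidean domains \cite{dg}, Dafni, Gibara, and Lavigne \cite{dgl} considered an arbitrary collection $\cG$ of sets of positive and finite measure, called generators, covering a measure space $\X=(X,\cM,\mu)$. They proved two main theorems about the resulting spaces $\BMOp$, one on completeness and one on the John-Nirenberg inequality. The purpose of this paper is to simplify the proofs of both. The definitions are those of \cite{dgl} and are all recalled below, but no result of that paper is used.

In Section 3, we prove the first theorem. It is \cite[Theorem 1.1]{dgl} without the hypothesis that $\mu$ is complete.

\begin{theorem}\label{completeness}
Let $\cG$ be a collection of generators in a decomposable measure space $\X$, and let $1\leq p<\infty$. Each of the following statements implies the other two:
\begin{enumerate}
\item[(i)] the pair $(\X,\cG)$ is $\sigma$-decomposable and has the finite chain property;
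\item[(ii)] modulo constants, $\|\cdot\|_{\BMOp}$ is a norm;
\item[(iii)] modulo constants, $\BMOp$ is a Banach space.
\end{enumerate}
\end{theorem}

The original proof runs through four lemmas and four propositions. It builds a decomposition of $\X$ subordinate to $\cG$, introduces a notion of connectivity for the pieces, and assembles the limit of a Cauchy sequence from local limits corrected by compatible constants. None of these constructions is needed. Exhaustion and testing on indicator functions both appear in \cite[Section 3]{dgl}, but when they are applied to a single chain component of $\cG$, they give the two conditions in (i) at once. For the converse, we sum a series as in the usual proof of the Riesz-Fischer theorem, so the limit is globally defined from the start.

The space $\BMO$ is said to have the John-Nirenberg property (JNP) if there are $c_1,c_2>0$ such that
\begin{equation}\label{jn}
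\mu(\{x\in G:|f(x)-f_G|>t\})\leq c_1\,\mu(G)\exp\left(\frac{-c_2\,t}{\|f\|_{\BMO}}\right)
\end{equation}
whenever $f\in\BMO$, $G\in\cG$, and $t>0$. (If $\|f\|_{\BMO}=0$, the left-hand side vanishes and the right-hand side is read as $0$.) In Section 4, we prove the second theorem, \cite[Theorem 1.2]{dgl}, in the following form.

\begin{theorem}\label{Denjoytheorem}
For every Denjoy family $\cG$ with doubling constants $1<a\leq b$, the space $\BMO$ has the JNP, with $c_1=e^{b+1}$ and $c_2=1/(eb)$.
\end{theorem}

This also implies the inequality with the explicit constants of \cite{dgl} -- see Remark \ref{constants}.

The proof in \cite{dgl} rests on a Calder\'{o}n-Zygmund decomposition in which a stopping argument is run at every step of a greedy selection. The selected family is then pruned, doubles that grow too large are estimated separately, and the entire construction is repeated inductively on each set it produces. We work with one generator throughout, and need no pruning, no second case, and no repeated decomposition.

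The closest earlier argument is that of Aalto, Berkovits, Kansanen, and Yue \cite[Section 5]{abky} for balls in a doubling metric space, which adapts a method of Calder\'{o}n \cite{neri}. The ideas of starting at a high level, of stopping before selecting, and of comparing two levels as in \eqref{twolevels} below are all found there; see also \cite{bdg} for a related estimate on measure spaces. In \cite{abky}, however, the families at the different levels are constructed together, from the top level down, so as to be nested, and each family is then partitioned according to the next. We dispense with this as well. At each level we cover every generator with a large mean, so the families can be chosen independently and compared in one line.

Finally, Section 5 contains two examples concerning the size of $c_2$.

\section{Preliminaries}

\subsection{Bounded mean oscillation}

Throughout, $\X=(X,\cM,\mu)$ is a measure space with $\mu(X)>0$, and $\cG\subset\cM$ is a cover of $X$ whose members, the generators, satisfy $0<\mu(G)<\infty$. For $1\leq p<\infty$, let $L^p_{\mathrm{loc}}(\X,\cG)$ consist of the measurable functions $f:X\to\R$ that lie in $L^p(G)$ for each $G\in\cG$. The mean of such a function on $G$ is $f_G=\fint_G f\,d\mu=\mu(G)^{-1}\int_G f\,d\mu$.

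\begin{definition}
The space $\BMOp$ consists of those $f\in L^p_{\mathrm{loc}}(\X,\cG)$ for which the seminorm
$$
\|f\|_{\BMOp}=\sup_{G\in\cG}\left(\fint_G\!|f-f_G|^p\,d\mu\right)^{1/p}
$$
is finite. The superscript is omitted when $p=1$.
\end{definition}

To work modulo constants is to identify two functions whose difference is constant almost everywhere on $X$. Statement (ii) of Theorem \ref{completeness} therefore says that every function of seminorm zero is constant almost everywhere.

\subsection{Decomposable measure spaces}

\begin{definition}\label{decomposable}
A decomposition of $\X$ is a partition $\om$ of $X$ into measurable sets, possibly uncountably many, such that
\begin{enumerate}
\item[(a)] each $X_\omega$ has finite measure;
\item[(b)] a set $A\subset X$ is measurable as soon as every $A\cap X_\omega$ is measurable; and
\item[(c)] $\mu(E)=\sum_{\omega\in\Omega}\mu(E\cap X_\omega)$ for every $E\in\cM$.
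\end{enumerate}
If a decomposition exists, $\X$ is called decomposable.
\end{definition}

We use (c) only to conclude that a measurable set is null if it meets every $X_\omega$ in a null set.

\section{$\BMOp$ as a Banach Space}

\subsection{The two conditions}

\begin{definition}
The pair $(\X,\cG)$ is $\sigma$-decomposable if $\X$ has a decomposition each of whose pieces is covered, up to a null set, by countably many generators.
\end{definition}

\begin{definition}
Generators $G_0,\ldots,G_N$ form a finite chain from $G_0$ to $G_N$ if $\mu(G_{n-1}\cap G_n)>0$ for $1\leq n\leq N$. The pair $(\X,\cG)$ has the finite chain property (FCP) if there is a finite chain from any generator to any other.
\end{definition}

\subsection{Proof of Theorem \ref{completeness}}

Fix $G_0\in\cG$ and write $\|\cdot\|$ for $\|\cdot\|_{\BMOp}$. Since (iii) includes (ii), two implications remain.

\begin{proof}[Proof that (ii) implies (i)]
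Let $\cH$ be the collection of generators that can be reached from $G_0$ by a finite chain, and let $\om$ be a decomposition of $\X$. For each $\omega$, choose a countable $\cH_\omega\subset\cH$ that maximizes the measure of
$$
U_\omega=X_\omega\cap\bigcup_{H\in\cH_\omega}H\,.
$$
The supremum is finite by (a), and is attained by the union of a maximizing sequence of countable subcollections. By (b), the set $U=\bigcup_\omega U_\omega$ is measurable.

If $G\in\cH$, then $(G\cap X_\omega)\setminus U_\omega$ is null for every $\omega$, by maximality. If $G\in\cG\setminus\cH$, then $G$ meets each member of $\cH$ in a null set, so $G\cap U_\omega$ is null for every $\omega$. Hence, by (c),
\begin{equation}\label{dichotomy}
\mu(G\setminus U)=0\quad\text{for }G\in\cH\,,\qquad \mu(G\cap U)=0\quad\text{for }G\in\cG\setminus\cH\,.
\end{equation}
Thus $\|\chi_U\|=0$, and (ii) makes $\chi_U$ constant almost everywhere. As $G_0\in\cH$, the constant is $1$, so $X\setminus U$ is null. This shows that $\cH_\omega$ covers $X_\omega$ up to a null set, which is $\sigma$-decomposability. It also excludes the second case in \eqref{dichotomy}, because generators have positive measure. Therefore $\cH=\cG$, and any two generators are joined by a chain through $G_0$.
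\end{proof}

\begin{proof}[Proof that (i) implies (iii)]
Let $f\in\BMOp$ and $G,H\in\cG$. Integrating $|f_G-f_H|\leq|f-f_G|+|f-f_H|$ over $G\cap H$ and using H\"{o}lder's inequality gives
$$
\mu(G\cap H)\,|f_G-f_H|\leq(\mu(G)+\mu(H))\,\|f\|\,.
$$
Applying this along a chain from $G_0$ to $G$, we find a constant $C_G<\infty$, independent of $f$, with
\begin{equation}\label{local}
\fint_G\!|f-f_{G_0}|\,d\mu\leq\|f\|+|f_G-f_{G_0}|\leq C_G\|f\|\,.
\end{equation}
If $\|f\|=0$, then $f=f_{G_0}$ almost everywhere on each generator. By $\sigma$-decomposability and (c), the same holds on $X$, so $\|\cdot\|$ is a norm modulo constants.

A normed space is complete if all of its absolutely convergent series converge. Suppose then that $\sum_{n\geq1}\|f_n\|<\infty$, with representatives chosen so that $(f_n)_{G_0}=0$. Define a measurable function $f$ to be $\sum_n f_n$ where this series converges absolutely, and $0$ elsewhere. By \eqref{local}, $\sum_n|f_n|$ is integrable on each $G\in\cG$, so the series converges to $f$ almost everywhere on $G$ and in $L^1(G)$. The remainder $r_N=f-\sum_{n\leq N}f_n$ therefore satisfies
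$$
r_N-(r_N)_G=\sum_{n>N}\big(f_n-(f_n)_G\big)\quad\text{almost everywhere on }G\,.
$$
By Minkowski's inequality, $r_N\in L^p(G)$ for every $G$, and $\|r_N\|\leq\sum_{n>N}\|f_n\|$. Taking $N=0$ shows that $f\in\BMOp$, and letting $N\to\infty$ shows that the series converges to $f$ in norm.
\end{proof}

\section{Denjoy Families and JNP}

\subsection{The setting}

In this section, $\X$ need not be decomposable. For $A\subset X$ and $a>1$, put $\mu^*(A)=\inf\{\mu(E):A\subset E\in\cM\}$ and
$$
\Omega_a(A)=\bigcup\{G\in\cG: G\cap A\neq\emptyset,\ \mu(G)\leq a\mu^*(A)\}\,.
$$
The map $\Omega_a$ preserves inclusions. Its $j$-fold iterate is written $\Omega_a^{(j)}$.

\begin{definition}\label{defdenjoy}
The collection $\cG$ is a Denjoy family with doubling constants $1<a\leq b$ if it has the following four properties.
\begin{itemize}
\item[] {\bf Shrinking.} Almost every point of $X$ lies in generators of arbitrarily small measure.
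\item[] {\bf Doubling.} Each $G\in\cG$ has a double, that is, a generator $G'\supset\Omega_a(G)$ with $\mu(G')\leq b\mu(G)$.
\item[] {\bf Growth.} If $G,G_0\in\cG$ intersect, then $\mu^*(\Omega_a^{(j)}(G))\geq\frac ab\mu(G_0)$ for some $j$.
\item[] {\bf Weak differentiation.} If $f\in L^1_{\mathrm{loc}}(\X,\cG)$, then for almost every $x\in X$,
$$
|f(x)|\leq\lim_{\varepsilon\to0}\,\sup\left\{\fint_G\!|f|\,d\mu: x\in G\in\cG,\ \mu(G)<\varepsilon\right\}.
$$
\end{itemize}
\end{definition}

From now on, $\cG$ is such a family and one double $G'$ is fixed for each generator $G$. The successive doubles $G\subset G'\subset G''\subset\cdots$ increase, and by induction the $j$th double contains $\Omega_a^{(j)}(G)$.

\subsection{Proof of Theorem \ref{Denjoytheorem}}

The only tool is the classical Vitali selection, whose formulation in terms of measure goes back to Denjoy \cite{denjoy}.

\begin{lemma}\label{vitali}
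If the members of $\cF\subset\cG$ all lie in one set of measure $m<\infty$, then there is a countable, pairwise disjoint $\cD\subset\cF$ such that each $H\in\cF$ is contained in $G'$ for some $G\in\cD$.
\end{lemma}

\begin{proof}
Start with the empty collection. At stage $n=1,2,\ldots$, extend it to a maximal pairwise disjoint subcollection of $\{G\in\cF:\mu(G)>a^{-n}m\}$; any such subcollection has fewer than $a^n$ members. Let $\cD$ consist of all the sets chosen. Given $H\in\cF$, take $n\geq1$ with $a^{-n}m<\mu(H)\leq a^{1-n}m$. By maximality, $H$ meets some $G$ chosen by stage $n$. Then $\mu(H)<a\mu(G)$, so $H\subset\Omega_a(G)\subset G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Denjoytheorem}]
Fix $G_0\in\cG$ and $f\in\BMO$. After scaling and subtracting a constant, we may assume that $\|f\|_{\BMO}=1$ and $f_{G_0'}=0$. Then
\begin{equation}\label{mass}
\int_{G_0'}\!|f|\,d\mu\leq b\mu(G_0)\,,\qquad\text{and so}\qquad|f_{G_0}|\leq b\,.
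\end{equation}
Let $\cG_0$ consist of the generators that meet $G_0$ and have measure at most $\mu(G_0)$. All of them lie in $G_0'$. For $t\geq b^2$, set
$$
\cA_t=\left\{G\in\cG_0:\fint_G\!|f|\,d\mu>t\right\}\qquad\text{and}\qquad\cF_t=\{G\in\cA_t:G'\notin\cA_t\}\,.
$$

By \eqref{mass}, every $G\in\cA_t$ satisfies $\mu(G)<b\mu(G_0)/t\leq\mu(G_0)/b$. This has two consequences. First, $G'\in\cG_0$, so
\begin{equation}\label{stopped}
|f_{G'}|\leq t\qquad\text{for every }G\in\cF_t\,.
\end{equation}
Second, by the growth property, the successive doubles of a member of $\cA_t$ cannot all belong to $\cA_t$. Stopping just before the first one that does not, we see that each member of $\cA_t$ lies in a member of $\cF_t$. Let $\cD_t\subset\cF_t$ be given by Lemma \ref{vitali}, and put
$$
U_t=\bigcup_{G\in\cD_t}G\qquad\text{and}\qquad V_t=\bigcup_{G\in\cD_t}G'\,.
$$
Then $V_t$ contains every member of $\cA_t$, and $\mu(V_t)\leq\sum_{G\in\cD_t}\mu(G')\leq b\mu(U_t)$.

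For $s>0$, the set $U_{t+s}$ is a disjoint union of members of $\cA_{t+s}\subset\cA_t$, and in particular it lies in $V_t$. By \eqref{stopped}, $(|f|-t)_+\leq|f-f_{G'}|$ for every $G\in\cD_t$. Therefore
\begin{equation}\label{twolevels}
s\,\mu(U_{t+s})\leq\int_{U_{t+s}}\!(|f|-t)_+\,d\mu\leq\sum_{G\in\cD_t}\int_{G'}\!|f-f_{G'}|\,d\mu\leq\sum_{G\in\cD_t}\mu(G')\leq b\,\mu(U_t)\,.
\end{equation}
Take $s=eb$ and $t_n=b^2+neb$. Since $b^2\mu(U_{t_0})\leq\int_{G_0'}|f|\,d\mu\leq b\mu(G_0)$, it follows that
$$
\mu(V_{t_n})\leq b\mu(U_{t_n})\leq e^{-n}\mu(G_0)\,,\qquad n=0,1,2,\ldots
$$

By the shrinking and weak differentiation properties, almost every $x\in G_0$ with $|f(x)|>t_n$ belongs to a member of $\cA_{t_n}$, and hence to $V_{t_n}$. As $|f_{G_0}|\leq b$, we obtain
$$
\mu(\{x\in G_0:|f(x)-f_{G_0}|>b+b^2+neb\})\leq e^{-n}\mu(G_0)
$$
for all integers $n\geq0$, and the same bound is trivial for $n<0$. Given any $t>0$, apply it with $n=\lfloor(t-b-b^2)/(eb)\rfloor$. Since
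$$
-n\leq1+\frac{b+1}{e}-\frac{t}{eb}\leq b+1-\frac{t}{eb}\,,
$$
this gives \eqref{jn} on $G_0$ with $c_1=e^{b+1}$ and $c_2=1/(eb)$.
\end{proof}

\begin{remark}\label{constants}
The left-hand side of \eqref{jn} is at most $\mu(G)$, and $\min\{1,y\}\leq y^\theta$ for $y>0$ and $0<\theta\leq1$. The pair $(c_1,c_2)$ may thus be replaced by $(c_1^\theta,\theta c_2)$. With $\theta=1/(2b+2)$, Theorem \ref{Denjoytheorem} yields
$$
c_1=\sqrt e\qquad\text{and}\qquad c_2=\frac{1}{2eb(b+1)}\,.
$$
The constants in \cite[Section 5.2]{dgl} are $c_1=\sqrt e$ and the smaller value $c_2=\big(2eb^3(b+1)(1+b/a)\big)^{-1}$.
\end{remark}

\section{Examples}

The first example shows that, whatever $c_1$ is allowed, the rate $1/(eb)$ cannot be improved in general by more than a factor of order $\log b$.

\begin{example}
Let $b\geq2$ be an integer, let $\X$ be $[0,1)$ with Lebesgue measure, and let $\cG$ consist of the intervals $[ib^{-n},(i+1)b^{-n})$ with $n\geq0$ and $0\leq i<b^n$. For $a=b$, the map $\Omega_a$ fixes $X$ and sends every other generator to its parent. Together with the Lebesgue differentiation theorem, this shows that $\cG$ is a Denjoy family with constants $a=b$.

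The function $f=\sum_{k\geq1}\chi_{(0,b^{-k})}$ is constant on each generator not containing $0$. On $[0,b^{-n})$, the function $f-n$ is nonnegative almost everywhere and has mean $1/(b-1)$. Hence $\|f\|_{\BMO}\leq2/(b-1)$ and $f_X\leq1$. Since $f-f_X>k$ on $(0,b^{-k-2})$, inequality \eqref{jn} requires
$$
b^{-k-2}\leq c_1\exp\left(-\tfrac12c_2(b-1)k\right)\qquad\text{for all }k\geq1\,.
$$
Letting $k\to\infty$ gives $c_2\leq2\log b/(b-1)$.
\end{example}

The second example revisits \cite[Example 6.5]{dgl}.

\begin{example}
Let $\X$ be $\R^n$ with Lebesgue measure, and let $\cG$ consist of the open rectangles of all orientations. For any $\lambda>1$, the translates and dilates of a fixed rectangle form a Denjoy family with $a=\lambda^n$ and $b=(1+2\lambda)^n$: the map $\Omega_a$ dilates each member about its centre by the factor $1+2\lambda$, and the Lebesgue differentiation theorem applies. The seminorm with respect to this subfamily is at most $\|\cdot\|_{\BMO}$. Applying Theorem \ref{Denjoytheorem} to each subfamily and letting $\lambda\to1$, we find that $\BMO$ has the JNP with $c_1=e^{3^n+1}$ and $c_2=3^{-n}/e$. Methods specific to rectangles do better, and give the dimension-free rate $2/e$ \cite{kor}.
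\end{example}

\end{document}
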